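\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{The structure of groups with poly-context-free word problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\WP}{\mathrm{WP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wt}{\mathrm{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\begin{document}
\maketitle

\begin{abstract}
We study finitely generated groups whose word problem is cut out by finitely many context-free languages. Brough conjectured that these poly-context-free groups are virtually subgroups of direct products of free groups. We prove that every poly-context-free group has a subgroup of finite index that maps with torsion kernel to a finite direct product of groups without one-ended subgroups. Finite presentability is not assumed. As a consequence, the conjecture holds for all linear groups in characteristic zero and for all groups with unique roots. The proof is based on the conjugation action of the group on a compact space of submonoids defined by the pushdown automata.

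\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F10, 68Q45, 20F65, 37B05
\end{abstract}

\section{Introduction}

By the work of Muller and Schupp \cite{MS} and Dunwoody \cite{Dun}, the groups with context-free word problem are precisely the finitely generated virtually free groups. A direct product of free groups is usually not of this kind, but its word problem can be checked by several pushdown automata working independently. Following Brough \cite{Brough}, we call a finitely generated group poly-context-free when its word problem has the form $L_1\cap\ldots\cap L_k$ with all $L_i$ context-free.

Brough showed that a finitely generated group which is virtually a subgroup of a direct product of free groups is poly-context-free, and conjectured the converse. She confirmed it for polycyclic, metabelian, Baumslag--Solitar and torsion-free solvable groups; see \cite{Multipass,CDDR} for related results and \cite{Yuyama} for a recent overview. Bondarenko \cite{Bond} proved that the quaternionic lattices of Stix and Vdovina are not poly-context-free, although they are quasi-isometric to $F_2\times F_2$. Brough and Bondarenko exclude a group by exhibiting a family of its relations that violates the semilinearity constraints on bounded context-free languages. This requires explicit knowledge of the group.

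Our main result concerns an arbitrary poly-context-free group. By a one-ended subgroup we mean a finitely generated subgroup with exactly one end.

\begin{theorem}\label{thm:main}
Let $G$ be a poly-context-free group. There exist a subgroup $G_0$ of finite index in $G$ and infinite quotients $Q_1,\ldots,Q_r$ of $G_0$, $r\geq 0$, such that no $Q_i$ has a one-ended subgroup and the kernel of $G_0\to Q_1\times\ldots\times Q_r$ is a torsion group.
\end{theorem}

The group is not assumed to be finitely presented. This matters, because many finitely generated subgroups of $F_2\times F_2$ are not. An accessible group without one-ended subgroups is virtually free, and this settles the conjecture for two large classes of groups. A group has unique roots if $g^n=h^n$ with $n\geq1$ implies $g=h$.

\begin{theorem}\label{thm:linear}
Let $G$ be a finitely generated group that is linear over a field of characteristic zero or has unique roots. Then $G$ is poly-context-free if and only if it is virtually a subgroup of a direct product of free groups.
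\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ be a poly-context-free group.
\begin{enumerate}
\item If $G$ is not a torsion group, then a subgroup of finite index in $G$ maps onto a group with more than one end. In particular, $G$ does not have property (T).
\item If $G$ is acylindrically hyperbolic, then it has no one-ended subgroups.
\item If $G$ is finitely presented, then the groups $Q_i$ can be chosen virtually free.
\end{enumerate}
\end{corollary}

Bondarenko's theorem is a special case of Theorem~\ref{thm:main}: his lattices are one-ended and torsion-free, and by the normal subgroup theorem of Margulis their subgroups of finite index have no proper infinite quotients.

Theorem~\ref{thm:main} falls short of the full conjecture in two respects. We do not prove that the kernel is trivial or even finite, so the theorem says nothing about torsion groups. We also do not prove that the groups $Q_i$ are always accessible.

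Here is the idea of the proof. A subword that an automaton reads without touching the older part of its stack can be replaced by other subwords. This changes the value of the word in $G$, and the changes generate a submonoid. We form a compact $G$-space $\cF$ of submonoids that account for all relations of $G$. The action on $\cF$ detects every element of infinite order (Proposition~\ref{prop:detect}) and resembles an action on the Cantor set by elements of Thompson's group $V$ (Propositions~\ref{prop:sheets} and~\ref{prop:axis}). Commutators then produce the required normal subgroups.

Several ingredients adapt known ideas. Chords, and the last step in the proof of Theorem~\ref{thm:main}, go back to \cite{MS}. Lemma~\ref{lem:cross} is a variation on the dimension counts in \cite{LW,Brough}, and the use of cycles in Section~\ref{sec:detect} is in the spirit of \cite{EKO}. The commutators of order three in Proposition~\ref{prop:torsion} come from the work of Bleak and Salazar-D\'iaz on $V$ \cite{BSD}. The deterministic prototype of $\cF$ is the correspondence between $V$ and context-free Schreier graphs \cite{Jaspars,BDPR}.

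\section{Pushdown automata and bounded languages}

Throughout the paper, $G$ is a group with a finite symmetric generating set $\Sigma$. For a word $w$ over $\Sigma$ we denote by $\pi(w)$ its value in $G$ and by $\bar w$ its formal inverse. We assume that $\WP(G)=\pi^{-1}(1)$ is the intersection of context-free languages $L_1,\ldots,L_k$.

An \textit{automaton} is a finite directed graph whose edges are labelled by letters of $\Sigma$; in addition, an edge may push or pop one stack symbol. A \textit{run} is a path in which the pushes and pops form a correct bracket sequence with matching symbols. Its \textit{type} is the pair of its first and last vertices. Let $L_\alpha$ be the set of labels of runs of type $\alpha$, and put $D_\alpha=\pi(L_\alpha)$. Every context-free language is a finite union of languages $L_\alpha$ for some automaton: take a grammar in quadratic Greibach normal form, and keep the leftmost nonterminal in the state and the others on the stack. We fix one automaton that serves all the $L_i$.

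An \textit{arc} of a run is a segment that is itself a run. It can be replaced by any run of the same type. The letters read by a push and by the corresponding pop are \textit{matched}; they are the first and last letters of an arc. Removing an arc from a run leaves a \textit{context}, which has a left and a right side. The context is a \textit{pump} if the run and the arc have the same type. A pump inside a run can be deleted or repeated. We use three elementary properties.
\begin{itemize}
\item[(P1)] A run of length at least $n\geq1$ contains an arc of length between $n$ and $2n$. Indeed, take a shortest arc of length at least $n$.
\item[(P2)] If a segment of length $m$ contains no arc of length at least $n$, then at least $m/n-1$ of its letters are matched outside it. Indeed, these letters cut it into arcs.
\item[(P3)] Matched pairs do not cross. Hence, if the word is cut into $q$ intervals, at most $2q$ pairs of intervals are joined by matched letters, since they form an outerplanar graph. If two intervals are divided into parts numbered from left to right, there is at most one $i$ for which the two parts with number $i$ are joined.
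\end{itemize}

We need Parikh's theorem with constants independent of the number of factors.

\begin{lemma}\label{lem:parikh}
Fix a finite list of nonempty words and call their powers blocks. There is a constant $c$ with the following property. Consider a run on a concatenation of $q$ pieces, each of which is a block or a single letter. Then the vector of exponents of the blocks equals $v_0+\sum_{v\in V}\lambda_vv$ with integers $\lambda_v\geq0$, where:
\begin{enumerate}
\item $v_0$ is the exponent vector of a run of the same type with the same arrangement of pieces, and both the sum of its entries and $|V|$ are at most $cq$;
\item each $v\in V$ has entries at most $c$ and is supported on one block or on two blocks joined by matched letters;
\item the vectors $v\in V$ come from pumps that can be inserted in the run from item 1 independently and any number of times.
\end{enumerate}
\end{lemma}
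\begin{proof}
For two pieces joined by matched letters, take in each of them the segment from the first to the last such letter. The two segments are the sides of a context. By (P3) there are at most $2q$ such contexts, and the rest of the pieces consists of at most $5q$ arcs. Record for each of these contexts and arcs the types, the words involved, and the positions of the ends in these words. For fixed data, they are generated by a context-free grammar whose nonterminals are data of the same kind. The usual proof of Parikh's theorem \cite{Kozen} replaces each of them, keeping the lengths of the sides, by one that is obtained from a bounded one by inserting pumps from a bounded list. Since positions are recorded, the sides of these pumps are cyclic permutations of blocks.
\end{proof}

The next lemma is about vectors $v=(v_1,\ldots,v_s;\wt\,v)$ with non-negative integer coordinates $v_j$ and an integer weight. The support of $v$ is $\{j:v_j\neq0\}$. A sequence of vectors $\bn=(n_1,\ldots,n_s)$ has \textit{separated scales} if $n_1\to\infty$ and $n_{j+1}/n_j\to\infty$ for all $j<s$.

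\begin{lemma}\label{lem:scales}
Let $V$ be a finite set of such vectors with entries of absolute value at most $c$. Assume that every support has at most two elements, and that vectors with two-element support have nonzero weight. Suppose that $(\bn;0)=v_0+\sum_{v\in V}\lambda_vv$ along a sequence with separated scales, where $v_0$ is bounded and all $\lambda_v\to\infty$. Then one of the following holds:
\begin{enumerate}
\item for every $j$, some $v\in V$ has weight zero and support $\{j\}$;
\item an integer combination of $V$ equals $(\mathbf 0;m_0)$, where $m_0>0$ is bounded in terms of $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j$ be the largest index for which the first statement fails, and let $V'$ consist of the vectors of $V$ that vanish in all coordinates below $j$. For $v\in V'$, we can cancel the coordinates of $c!\,v$ above $j$ without changing the weight. Therefore either the second statement holds, or there is $\theta$ such that $\wt\,v=\theta v_j$ for all $v\in V'$. In the latter case the total weight is $\theta n_j+o(n_j)$, because $\lambda_v=O(n_{j-1})$ for $v\notin V'$. So $\theta=0$. Some $v\in V'$ has $v_j>0$. Its weight is zero, hence its support is $\{j\}$, a contradiction.
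\end{proof}

In the second case, for each fixed multiple $m$ of $m_0$, the vector $(\bn;m)$ eventually has a representation of the same form with non-negative coefficients.

\begin{lemma}\label{lem:cross}
Let $s>33k$, let $t_j,h_j\in G$, and put $w(\bn)=t_1^{n_1}h_1\cdots t_s^{n_s}h_s$. Suppose that $w(\bn)t_1^{-n_1}\cdots t_s^{-n_s}$ has finite order for all vectors $\bn$ with positive entries. Then $w(\bn)=w(\bn')$ for two different such vectors.
\end{lemma}
\begin{proof}
Represent all $t_j,h_j$ by nonempty words. Choose a large constant $\Lambda$, and then $n_1\ll\ldots\ll n_s$ with $n_1$ large compared with $\Lambda$. Some power $(w(\bn)t_1^{-n_1}\cdots t_s^{-n_s})^m$ is a word in $\WP(G)$. It consists of $2m$ rounds, each with $s$ blocks numbered $1,\ldots,s$. Apply Lemma~\ref{lem:parikh} to a run accepting it for one of the $L_i$. Call $v\in V$ heavy if $\lambda_v\geq\Lambda$.

The vector $v_0$ and the vectors that are not heavy contribute $O(\Lambda m)$ to the sum of all exponents. The vectors involving a block with number less than $j$ contribute $O(m(n_1+\ldots+n_{j-1}))$. Hence all blocks, with at most $m$ exceptions, lie in the support of a heavy vector that involves no block with a smaller number. By (P3), at most $8m$ blocks are joined to another block with the same number. Call the blocks of these two kinds fixed; there are at most $9m$ of them.

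For each block that is not fixed, choose a heavy vector that is supported on it alone or joins it to a block with a larger number. We get a forest of depth less than $s$. Modulo the rational span of the chosen vectors, the basis vector of a block is a multiple of that of its root, and it is zero unless the root is fixed. The incidence graph of the rounds and the trees with fixed roots is planar: draw the trees inside a disc and the rounds outside it. It has at most $11m$ vertices, and so at most $33m$ edges.

Do this for all $k$ languages. One of the $m$ rounds that spell $w(\bn)$ meets at most $33k$ trees with fixed roots in total. Each such tree imposes one linear equation on a change of the exponents in this round. Since $s>33k$, there is a change $\boldsymbol\delta\neq\mathbf 0$ that is an integer combination of heavy vectors for each of the $k$ runs. The coefficients can be bounded in terms of $c$, $s$ and $k$, so we may assume that they are less than $\Lambda$. The changed word lies in every $L_i$, and therefore $w(\bn+\boldsymbol\delta)=w(\bn)$.
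\end{proof}

\begin{corollary}\label{cor:small}
\begin{enumerate}
\item No subgroup of $G$ maps onto $\bZ^s$ with torsion kernel if $s>33k$.
\item Let $t\in G$ have infinite order and normalize a torsion subgroup $T$. For every $d\in T$, the group generated by the conjugates $d_i=t^idt^{-i}$, $i\in\bZ$, is finitely generated.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first item take $h_j=1$ and let the $t_j$ map to a basis. For the second take $t_j=t$ and $h_j=d$. We obtain $d_{m_1}\cdots d_{m_s}=d_{m'_1}\cdots d_{m'_s}$ for two different strictly increasing sequences. After cancelling common factors on the right, the largest index occurs only once. So some $d_i$ lies in the group generated by conjugates with smaller indices. Cancelling on the left gives the same with larger indices. Conjugating these two relations by powers of $t$ proves the claim.
\end{proof}

\section{Complete monoids}

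From now on a \textit{path} is a word together with a starting vertex in the Cayley graph of $G$. A \textit{chord} is a triple $\chi=(x,\alpha,y)$ with $x^{-1}y\in D_\alpha$. A run on a path has a chord, formed by the two ends of the path and the type of the run. Put
\[
D(\chi)=xD_\alpha y^{-1}.
\]
This set records how the endpoint moves when the run is replaced by another one of the same type. If $\chi'$ is the chord of an arc of a run with chord $\chi$, then
\begin{equation}\label{eq:nest}
D(\chi')\subseteq D(\chi).
\end{equation}
By a run on $z^\infty$ we mean a run on a subpath of the infinite path $zzz\ldots$

\begin{definition}
Let $P$ be a submonoid of $G$ and $H(P)=P\cap P^{-1}$ its group of units. A chord $\chi$, or a run with this chord, is \textit{admissible} if $D(\chi)\subseteq P$. The monoid $P$ \textit{covers} a nonempty path $z$ if there is an admissible run on $z^\infty$ that starts in the first copy of $z$ and has length between $|z|$ and $2|z|$. It is \textit{complete} if it covers every nonempty closed path. Let $\cF$ be the set of complete monoids $P$ for which $H(P)$ has infinite index.
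\end{definition}

By (\ref{eq:nest}), all arcs of an admissible run are admissible. Covering a given path is a closed condition in $\{0,1\}^G$, and so is having units of infinite index, because $G$ is finitely generated. Thus $\cF$ is compact, and $G$ acts on it by $P^g=g^{-1}Pg$. We say that $g$ is \textit{hyperbolic} at $P$ if no positive power of $g$ lies in $H(P)$.

\begin{lemma}\label{lem:chords}
\begin{enumerate}
\item The admissible chords define a graph on $H(P)\backslash G$ whose degree is at most twice the number of types.
\item Let $t$ have infinite order and let $F\subset G$ be finite. There is $C(t,F)$ such that a chord $\chi=(t^if,\alpha,t^jf')$ with $f,f'\in F$ satisfies $|i-j|\leq C(t,F)$, unless $D(\chi)$ contains both a positive and a negative power of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(x,\alpha,y)$ and $(x',\alpha,y')$ are admissible, then $P$ contains $xx'^{-1}y'y^{-1}$ and $x'x^{-1}yy'^{-1}$. Hence $xx'^{-1}$ is a unit if and only if $y'y^{-1}$ is. This proves the first item. For the second, $j-i$ belongs to the set $\Delta=\{\delta:f^{-1}t^\delta f'\in D_\alpha\}$, and $D(\chi)$ contains $t^{\delta-(j-i)}$ for all $\delta\in\Delta$. If these exponents do not take both signs, then $j-i$ is the maximum or the minimum of one of the finitely many sets $\Delta$.
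\end{proof}

Let $z_1,\ldots,z_m$ be nonempty words and $r=60m$. A \textit{tour} is a word $u$ made of $m$ consecutive rounds. The $j$-th round contains $r$ blocks $z_j^p$, numbered from left to right, and $u$ has fewer than $p$ letters outside the blocks. An \textit{ear} is an arc of length at least $|z_j|$ inside a block $z_j^p$. By (P2), a block without an ear has at least $p-1$ letters matched outside it.

\begin{lemma}\label{lem:ears}
Consider a run on $u^\infty$ in which blocks with different numbers are never joined. Let $v$ be a segment whose length is at least $2|u|$ and at least a third of the length of the run. Then there is $i$ such that, for every $j$, some block $z_j^p$ with number $i$ in $v$ has an ear.
\end{lemma}
\begin{proof}
Let $v$ contain $q\geq1$ full copies of $u$. The run meets at most $10q$ copies, hence at most $10qm$ rounds. Consider the blocks without ears in $v$. At most $10q$ of them are joined only to letters outside the blocks. Each of the others is joined to a block with the same number in another round, and by (P3) there are at most $40qm$ such blocks. If the conclusion failed, there would be at least $rq=60qm$ blocks without ears.
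\end{proof}

For a type $\beta$, let $M'_\beta$ be the set of values of left sides of those pumps of type $\beta$ whose right side has value $1$. Define $M''_\beta$ by interchanging the sides. These sets are monoids. Let $\cM$ be the finite collection of all of them.

\begin{lemma}\label{lem:monoid}
Let $z_1,\ldots,z_m$ be closed paths, $F$ the set of their vertices, and $g_1,\ldots,g_{60m}\in G$. There is a closed path $u$ starting at $1$ with the following property. Let $\chi$ be the chord of a sufficiently long run on $u^\infty$. Suppose that no chord $\chi'$ with $D(\chi')\subseteq D(\chi)$ joins $g_iF$ to $g_{i'}F$ for $i\neq i'$. Then there are a vertex $x$ of $u$, a monoid $M\in\cM$ and an index $i$ such that $xMx^{-1}$ is contained in $D(\chi)$ and covers all the translates $g_iz_j$.
\end{lemma}
\begin{proof}
Let $u$ be a closed tour whose $i$-th block in the $j$-th round goes around $g_iz_j$. A long run has a long chain of nested arcs. Two of them have the same type $\beta$ and the same positions of their ends modulo $|u|$, and so the same chord $(x,\beta,y)$. They give a nonempty pump whose two sides have value $1$. Inserting other pumps of type $\beta$ shows that $xM'_\beta x^{-1}$ and $yM''_\beta y^{-1}$ lie in $D(\chi)$.

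Repeat our pump many times. The result is a run on $u^\infty$ with chord $\chi$, and Lemma~\ref{lem:ears} applies to the longer side of the repeated pump. If this is the left side, then replacing an ear in it gives a pump of type $\beta$ whose right side still has value $1$. So these ears are admissible for $xM'_\beta x^{-1}$, and this monoid covers the paths $g_iz_j$ by (P1). The right side gives $yM''_\beta y^{-1}$ in the same way.
\end{proof}

We recall some facts about the semigroup $\beta G$ of ultrafilters on $G$, see \cite{HS}. It acts on the right on every compact $G$-space by $xq=\lim_{g\to q}xg$. There is an idempotent $e$ such that $e\,\beta G\,e$ is a group, and we fix one. If $G_0$ is a normal subgroup of finite index, its closure $\overline{G_0}$ is the preimage of $1$ under the homomorphism $\beta G\to G/G_0$. So it contains $e$, and $e\,\overline{G_0}\,e$ is a group. If $xe=x$, it follows that the orbit closure $x\overline{G_0}$ is a minimal $G_0$-space. The action on submonoids preserves inclusions and commutes with taking units.

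\begin{proposition}\label{prop:sheets}
The set $\cF e$ has finitely many minimal elements with respect to inclusion, and each element of $\cF e$ contains one of them.
\end{proposition}
\begin{proof}
Let $\cM'$ consist of those $M\in\cM$ for which every finite family of closed paths is covered by a conjugate of $M$. For $M\in\cM'$, compactness gives $q_M\in\beta G$ such that $Mq_M$ is complete. Choose a nonempty finite family of closed paths that is not covered by any conjugate of any $M\in\cM\setminus\cM'$. Let $F$ be the set of its vertices.

Let $P\in\cF$. By Lemma~\ref{lem:chords}, for a given $g$, the elements $g'$ such that an admissible chord joins $gF$ to $g'F$ lie in a bounded number of cosets of $H(P)$. The ball of radius $\rho$ meets more than $\rho$ cosets. Hence elements $g_i$ satisfying the hypothesis of Lemma~\ref{lem:monoid} for all admissible $\chi$ can be chosen in a ball independent of $P$. Thus there is a finite set $F'$ such that every $P\in\cF$ satisfies $P^x\supseteq M$ for some $x\in F'$ and $M\in\cM'$.

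Now let $P=Pe$. The element $p=exq_Me$ is invertible in $e\,\beta G\,e$, and $Pp\supseteq Mq_Me$. So $P$ contains the complete monoid $Mq_Mep^{-1}$. This monoid belongs to $\cF e$ and depends only on $x$ and $M$.
\end{proof}

We call these minimal elements \textit{sheets} and denote their set by $\cS$. The group $e\,\beta G\,e$ permutes $\cS$.

The next statement describes the dynamics of a single element.

\begin{proposition}\label{prop:axis}
Let $t\in G$ have infinite order. There is a finite set $\cA(t)\subseteq\cF$, invariant under conjugation by $t$, with the following property. For every finite $F\subset G$ there is $n\geq3$ such that, for each $P\in\cF$ with $t^{n!}\notin H(P)$, the set
\[
\{j\in\bZ : P^{t^j}\mbox{ contains none of the sets } A\cap F,\ A\in\cA(t)\}
\]
has diameter at most $n$. In particular, if $t$ is hyperbolic at $P$, then every limit point of $P^{t^j}$ as $j\to\infty$ contains a member of $\cA(t)$.
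\end{proposition}
\begin{proof}
Let $\gamma$ be a word for $t$ and $F_0$ the set of values of its proper prefixes. The vertices $t^if$, $f\in F_0$, form the axis, and $i$ is the height. Put $C_0=C(t,F_0)$. Let $\ell$ be a large constant depending only on $\gamma$ and the automaton, and let $m=(2\ell)!$.

Consider the chords $\chi$ with both ends on the axis at heights of absolute value at most $\ell+C_0$. For $P\in\cF$, let $B^\pm$ be the monoid generated by those sets $D(\chi)$ that lie in $P$ and satisfy $t^{\pm m}D(\chi)t^{\mp m}\subseteq D(\chi)$. The conjugates of $B^\pm$ by $t^{\pm mj}$ increase with $j$; let $A^\pm$ be their union. This monoid is normalized by $t^m$ and is contained in a limit of conjugates of $P$. Only finitely many monoids $B^\pm$ and $A^\pm$ arise. Let $\cA(t)$ consist of the complete ones among the $A^\pm$ and their conjugates by powers of $t$.

We claim that, for large $n$, the condition $t^{n!}\notin H(P)$ implies that $A^+$ or $A^-$ is complete. The proposition follows from this. Indeed, $P^{t^j}$ contains $(A^\pm)^{t^j}\cap F$ once $\pm j$ exceeds a bound independent of $P$. Applying the claim to the conjugate of $P$ halfway between two distant integers shows that they cannot both belong to the set in question.

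Suppose that $A^+$ and $A^-$ fail to cover closed paths $z^+$ and $z^-$, chosen once for each possible monoid. Then $B^\pm$ covers no translate of $z^\pm$ by a power of $t^m$. Let $R$ be a multiple of $m$. Let $u$ be the closed path that ascends the axis from $t^{-5R}$ to $t^{5R}$ and then descends. On the way up, at each vertex $t^{\pm Rh}$ with $1\leq h\leq5$, it makes a detour to go $p$ times around $t^{\pm Rh}z^\pm$. All its vertices lie in $\langle t\rangle F_1$ for a finite set $F_1$ independent of $R$ and $p$. Choose $R>\ell+C(t,F_1)+1$. Then choose $p$ so that five copies of $u$ have fewer than $p-1$ letters outside the blocks $(z^\pm)^p$.

There are finitely many paths $u$, and finitely many chords between their vertices. So for large $n$, by Lemma~\ref{lem:chords}, every admissible chord between vertices of $u$ changes the height by at most $C(t,F_1)$, and by at most $C_0$ if both ends are on the axis.

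Since $P$ covers $u^2$, there is an admissible run on $u^\infty$ that contains a full copy of $u$ and meets at most five copies. In the full copy, a block without an ear must be joined to the block at the same height in another copy. By (P3), each other copy accounts for at most one height. Hence one of the five upper blocks and one of the five lower blocks have ears.

Now consider the ascent from height $-\ell$ to $\ell$ in the full copy. Its arcs have bounded length, so by (P2) the number of its letters matched outside it tends to infinity with $\ell$. Their partners lie on the axis at nearby heights. Only boundedly many are in the continuation of the same ascent. Only boundedly many are in any other ascent, because nested pairs move in opposite directions along two ascents while their heights stay close. So many partners lie in one descent. For large $\ell$, two of the corresponding nested arcs have chords $\chi=(x,\alpha,y)$ and $(t^ax,\alpha,t^ay)$, the second arc being the inner one, with $0<|a|\leq2\ell$. By (\ref{eq:nest}), $t^aD(\chi)t^{-a}\subseteq D(\chi)$.

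If the descent comes after our ascent, then $a>0$ and these arcs contain the five upper blocks. So $D(\chi)\subseteq B^+$, and the ear shows that $B^+$ covers a translate of $z^+$ by a power of $t^m$. Otherwise $a<0$, and the same holds for $B^-$ and $z^-$. Both cases are contradictory.
\end{proof}

\section{Elements of infinite order}\label{sec:detect}

We have not yet shown that $\cF$ is nonempty. To do so we must make all $k$ languages accept the same word, although their runs are unrelated.

\begin{proposition}\label{prop:detect}
Every $g\in G$ of infinite order is hyperbolic at some $P\in\cF$.
\end{proposition}
\begin{proof}
Call a nonempty closed path $u$ starting at $1$ \textit{rigid} if there are arbitrarily long runs on $u^\infty$ whose sets $D(\chi)$ contain no positive power of $g$.

Suppose first that all such paths are rigid. Take a finite family of closed paths with vertex set $F$, and put $g_i=g^{Ri}$ with $R>C(g,F)$. By Lemmas~\ref{lem:chords} and~\ref{lem:monoid}, some monoid without positive powers of $g$ covers the translate of the family by some $g_i$. Its conjugate by $g_i$ covers the family itself. By compactness there is a complete monoid without positive powers of $g$, as required.

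So suppose that some $u$ is not rigid. Let $\gamma$ be a word for $g$, and let $c$ be the constant of Lemma~\ref{lem:parikh} for the list $\gamma,\bar\gamma$. A \textit{defect} is a word with value in $\langle g\rangle$, and its \textit{weight} is the exponent of this value. For a sequence of defects $Y=(X_1,\ldots,X_s)$ consider the words
\begin{equation}\label{eq:w}
w=\gamma^{n_0}X_1\gamma^{n_1}\cdots X_s\gamma^{n_s}\bar\gamma^{\,n},\qquad c!\mid n_0,\ldots,n_s.
\end{equation}
We will reach a contradiction by finding such a word of nonzero weight in all the $L_i$.

We define a weighted automaton that reads sequences of defects. Positions in $\gamma^\infty$ are taken modulo $c!\,|\gamma|$, and positions in $\bar\gamma^\infty$ modulo $|\gamma|$.
\begin{itemize}
\item A \textit{state} is a triple $(\alpha,a,b)$ such that the sides of some pump of type $\alpha$ are the factors of $\gamma^\infty$ and $\bar\gamma^\infty$ of length $c!\,|\gamma|$ starting at $a$ and $b$.
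\item A \textit{transition} from $(\alpha,a,b)$ to $(\alpha',a',b')$ labelled by $X$ is a context with outer type $\alpha$, inner type $\alpha'$, left side $v_1Xv_2$ and right side $v_3$. Here $v_1,v_2$ are factors of $\gamma^\infty$ going from $a$ to $0$ and from $0$ to $a'$, and $v_3$ is a factor of $\bar\gamma^\infty$ going from $b'$ to $b$. Its weight is the weight of $X$ plus $(|v_1|+|v_2|-|v_3|)/|\gamma|$.
\item An initial transition for $L_i$ is a context whose outer type is one of the types defining $L_i$, whose inner type is $\alpha$, and whose sides go from $0$ to $a$ in $\gamma^\infty$ and from $b$ to $0$ in $\bar\gamma^\infty$. A final transition is a run of type $\alpha$ going from $a$ to $0$ in $\gamma^\infty$ and then from $0$ to $b$ in $\bar\gamma^\infty$. Their weights are defined in the same way.
\end{itemize}
A \textit{ladder} for $L_i$ is a path in this automaton from an initial transition for $L_i$ to a final transition. If $Y$ labels a ladder of weight $m$ for $L_i$, then $L_i$ contains the word (\ref{eq:w}) of weight $m$ for all sufficiently large $n_j$. To see this, put the contexts together and insert the pumps at the states.

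\smallskip
\textit{Step 1. There is $m_1>0$ with the following property. For every $Y$ and every multiple $m$ of $m_1$, there are arbitrarily large $n_0,\ldots,n_s$ such that, for each $i$, either $L_i$ contains the word (\ref{eq:w}) of weight $m$, or $Y$ labels a ladder of weight $0$ for $L_i$.}

Take exponents with separated scales. The words of weight $0$ lie in every $L_i$. Apply Lemma~\ref{lem:parikh} to their runs, treating the letters of the defects as single pieces, and replace the exponent of $\bar\gamma$ by the weight. Pass to a subsequence along which $v_0$, $V$ and the pumps are constant and each $\lambda_v$ is constant or tends to infinity. Absorb the constant terms into $v_0$. A vector supported on two powers of $\gamma$ has positive weight, so Lemma~\ref{lem:scales} applies.

In its second case we obtain the word of weight $m$, with $m_1$ depending only on $c$. In its first case each $\gamma^{n_j}$ has a pump with one side in it and the other side, of the same length, in $\bar\gamma^{\,n}$. These pumps lie in different contexts from the proof of Lemma~\ref{lem:parikh}, so they are nested. Their powers define states, and cutting the run at them gives a ladder of weight $0$.

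\smallskip
\textit{Step 2. If $X_0$ is a sufficiently high power of $u$, then for every transition labelled by $X_0$ there is a transition between the same states that has larger weight.}

If $X_0$ contains a long arc, then, since $u$ is not rigid, replacing this arc turns $X_0$ into a defect of positive weight. Otherwise, by (P2), many letters of $X_0$ are matched into one of $v_1,v_2,v_3$. Two of the corresponding nested arcs have the same type, the same position modulo $|u|$ at one end, and the same position modulo $c!\,|\gamma|$ at the other. They give a pump with one side in $X_0$, of value $1$, and a nonempty side in some $v_l$. Either deleting it or repeating it increases the weight.

\smallskip
\textit{Step 3. There are $Y$ and a positive multiple $m$ of $m_1$ such that, for each $i$, if $Y$ labels a ladder of weight $0$ for $L_i$, then it also labels one of weight $m$.}

A sequence $Y$ defines a relation $[Y]$ on the set of states, and these relations form a finite monoid. Choose a sequence $E$ containing $X_0$ such that $[E]$ is an idempotent in the minimal ideal. Then every $[EYE]$ has a power equal to $[E]$. Suppose that a state $\sigma$ lies on a cycle of weight $0$ labelled by a positive power of $E$. Step 2 gives a cycle of positive weight at $\sigma$. Surrounding it by the first cycle and taking a power, we get a cycle of positive weight at $\sigma$ whose label $Y_\sigma$ satisfies $[Y_\sigma]=[E]$.

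Let $B_1,\ldots,B_l$ be the list consisting of $E$ followed by all the $Y_\sigma$, repeated more times than there are states. Consider $Y=B_1^{q_1}\cdots B_l^{q_l}$ for exponents with separated scales. By Parikh's theorem, the weights of the transitions with given ends and label form a semilinear set. So for our finitely many labels the automaton can be made finite by adding auxiliary states and unlabelled edges. A ladder labelled by $Y$ is then a bounded path with bounded cycles inserted, each within one factor $B_j^{q_j}$. Pass to a subsequence as in Step 1 and apply Lemma~\ref{lem:scales} to the ladders of weight $0$, after multiplying all weights by $|\gamma|$. Its second case gives ladders of every fixed sufficiently divisible weight.

In its first case, within each factor $B_j^{q_j}$ the ladder goes an unbounded number of times around a cycle of weight $0$ labelled by a positive power of $B_j$. This cycle is based at a state between two copies of $B_j$. Two of the factors with $B_j=E$ give the same state $\sigma$. Between them there is a factor with $B_j=Y_\sigma$; let $\tau$ be its state. Both $(\sigma,\tau)$ and $(\tau,\sigma)$ belong to $[E]=[Y_\sigma]$. Go from $\tau$ to $\sigma$, many times around the positive cycle, and back to $\tau$. This is a cycle of positive weight at $\tau$ labelled by a power of $Y_\sigma$. Exchanging copies of the cycle of weight $0$ at $\tau$ for copies of this one, we again obtain every fixed sufficiently divisible positive weight. It remains to choose $m$, and then $Y$ far enough along the subsequence.

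\smallskip
For these $Y$ and $m$, Step 1 gives a word with value $g^m\neq1$ in all the $L_i$.
\end{proof}

\section{The groups $Q_i$}

If $G_0$ is a normal subgroup of finite index and $S\in\cS$, we call $Z=S\overline{G_0}$ a \textit{$G_0$-component}. It is a minimal $G_0$-space. The set $\cS\cap Z=Ze$ is an orbit of $e\,\overline{G_0}\,e$. If $A\in\cF$ is contained in some $P\in Z$, then $Ae=Pe$, because sheets are minimal.

\begin{proposition}\label{prop:torsion}
Let $\cE$ be either $\cF$ or a $G_0$-component. Let $K$ be a normal subgroup of $G_0$ each of whose elements of infinite order is hyperbolic at some point of $\cE$. Then the intersection of $K$ with all the groups $H(S)$, $S\in\cS\cap\cE$, is a torsion group.
\end{proposition}
\begin{proof}
Let $G_0$ act on the right on the disjoint union $X$ of the coset spaces $(H(P)\cap G_0)\backslash G_0$, $P\in\cE$. An element of $K$ whose orbits on $X$ are all finite has finite order. In particular, the kernel of the action of $K$ is a torsion group.

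Suppose that $\psi$ lies in the intersection and has infinite order. If $A\in\cF$ is contained in a member of $\cE$, then $Ae$ contains a sheet from $\cE$. So $u\psi u^{-1}\in H(A)$ for $e$-almost all $u\in G_0$. Let $t\in K$ have infinite order. Choose a conjugate $\phi=u\psi u^{-1}$ that is a unit of every $A\in\cA(t)$ contained in a member of $\cE$. We claim that some positive powers of $t$ and $\phi$ have disjoint supports in $X$.

Choose a finite set $F\ni\phi^{\pm1}$ so that, for the remaining $A\in\cA(t)$, the set $A\cap F$ is contained in no member of $\cE$. This is possible by compactness. Take $n$ from Proposition~\ref{prop:axis} and put $s=t^{n!}$. Let $U$ be the set of fixed points of $s$ and $V=X\setminus U$. For $x\in V$, the set of $j$ such that $\phi$ moves $xt^j$ has diameter at most $n$. So the sets $V_j=(V\cap\mathrm{supp}\,\phi)s^j$ are pairwise disjoint. The element $\phi_j=s^{-j}\phi s^j$ is supported on $U\cup V_j$, and $x\phi_j=x\phi s^j$ for $x\in U$.

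Put $B=\{x\in U:x\phi\in V\}$, $y=\phi_0\phi_1^{-1}$ and $y'=\phi_2\phi_3^{-1}$. The supports of $y$ and $y'$ meet exactly in $B$. For $x\in B$ we have $xy=x\phi_0\in V_0$ and $xy'=x\phi_2\in V_2$. It follows that the commutator $\kappa=y'^{-1}y^{-1}y'y$ acts as a $3$-cycle on each triple $\{x,x\phi_0,x\phi_2\}$, $x\in B$, and fixes all other points. The sets $\{x\}\cup\{x\phi_j:j\in\bZ\}$, $x\in B$, are pairwise disjoint. The conjugates of $\kappa$ by powers of $s$ act on all of them in the same way, by finitary permutations. If $B\neq\emptyset$, these conjugates generate a subgroup of $K$ whose image in $\mathrm{Sym}(X)$ is infinite and locally finite. This subgroup is torsion and not finitely generated, contrary to Corollary~\ref{cor:small}.

Thus $B=\emptyset$. The same holds for $\phi^{-1}$, so $\phi$ preserves $U$ and $V$. The $\phi_j$ agree on $U$ and have disjoint supports in $V$, so they commute as permutations. If $\phi$ had an infinite orbit in $V$, they would generate a free abelian permutation group of infinite rank, contrary to Corollary~\ref{cor:small}. Hence for every $P\in\cE$ with $s\notin H(P)$, some positive power of $\phi$ lies in $H(P)$. These $P$ form a compact set, so one power works for all of them. The claim is proved.

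The conjugate $\phi$ can be chosen for finitely many elements $t$ at once. By induction we obtain arbitrarily many elements of $K$ of infinite order with pairwise disjoint supports. Each of them has an infinite orbit, which again contradicts Corollary~\ref{cor:small}.
\end{proof}

We can now construct the quotients.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:detect} and~\ref{prop:torsion}, the intersection of the groups $H(S)$, $S\in\cS$, is a torsion group. So every element of infinite order is hyperbolic at some sheet. Since $\cS$ is finite, we can choose a normal subgroup $G_0$ of finite index so that the orbits of $e\,\overline{G_0}\,e$ on $\cS$ do not change when $G_0$ is replaced by a smaller one.

Choose a minimal collection $Z_1,\ldots,Z_r$ of $G_0$-components such that every element of infinite order in $G_0$ is hyperbolic at some point of their union. Put
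\[
N_i=G_0\cap\bigcap_{P\in Z_i}H(P),\qquad K_i=G_0\cap\bigcap_{j\neq i}N_j,\qquad Q_i=G_0/N_i.
\]
The subgroups $N_i$ and $K_i$ are normal in $G_0$, and the intersection of all the $N_i$ is a torsion group. By minimality, some element of infinite order in $G_0$ is hyperbolic at no point of the $Z_j$ with $j\neq i$. By compactness, a positive power of it lies in $K_i$. So $K_i$ has infinite image in $Q_i$. Every element of infinite order in $K_i$ is hyperbolic at some point of $Z_i$. We fix $i$, omit it from the notation, and show that $Q$ has no one-ended subgroups.

\smallskip
\textit{Step 1. The group $K\cap H(P)$ is torsion for every $P\in Z$.}

Choose $J\subseteq\cS\cap Z$ maximal such that $K\cap\bigcap_{S\in J}H(S)$ contains an element $a$ of infinite order. By Proposition~\ref{prop:torsion}, $J$ is a proper subset. It suffices to show that $J$ is empty, since the property in question is closed and $G_0$-invariant.

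Let $z$ be the tuple of all sheets in $Z$, indexed by these sheets, and let $\tilde Z=z\overline{G_0}$. This is a minimal $G_0$-space. For $x\in\tilde Z$ and $q\in\overline{G_0}$, the tuple $xqe$ is a permutation of $z$. Define a function $\lambda_x$ on $\overline{G_0}$ by
\[
\lambda_x(q)=\{x_Sqe:S\in J\}.
\]
Let $O$ be the clopen neighbourhood of $z$ in $\tilde Z$ on which $a\in H(x_S)$ for all $S\in J$. For $T\notin J$, the intersection of $K$, $H(x_T)$ and all $H(x_S)$, $S\in J$, is torsion at $x=z$, and hence on all of $\tilde Z$. So $a$ is hyperbolic at $x_T$ when $x\in O$.

Let $x\in O$, and let $x'$ be a limit point of its images under $a^j$ as $j\to\infty$. A unit normalizes its monoid, so $x'_S=x_S$ for $S\in J$. By Proposition~\ref{prop:axis}, for each $T\notin J$ the monoid $x'_T$ contains some $A_T\in\cA(a)$. Then $x'_Tqe=A_Tqe$, and $\lambda_x(q)$ is the complement of $\{A_Tqe:T\notin J\}$ in $\cS\cap Z$. For a given family $(A_T)$, the points $x\in O$ that admit some $x'\in\tilde Z$ with $x'_S=x_S$ and $x'_T\supseteq A_T$ form a closed set. So $O$ is a finite union of closed sets on which $x\mapsto\lambda_x$ is constant.

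Finitely many translates of $O$ cover $\tilde Z$, and $\lambda_{xg}(q)=\lambda_x(gq)$. Therefore the map $x\mapsto\lambda_x$ has finitely many fibres, they are closed, and $G_0$ permutes them. The fibre of $z$ is invariant under some $G_1\leq G_0$ that is normal and of finite index in $G$. For $q\in\overline{G_1}$ we get $Jqe=\lambda_{zq}(e)=\lambda_z(e)=J$. By the choice of $G_0$, the group $e\,\overline{G_1}\,e$ is transitive on $\cS\cap Z$. Hence $J$ is empty.

\smallskip
\textit{Step 2. We have $H(P)\cap G_0=N$ for every $P\in Z$.}

Take $a\in K$ of infinite order. By Step 1 it is hyperbolic at every point of $Z$. Let $b$ be a positive power of $a$ that normalizes all members of $\cA(a)$. For $P\in Z$, a limit point $P'$ of the sequence $P^{b^j}$ contains some $A\in\cA(a)$.

Let $h\in H(A)\cap G_0$. The commutator $d=h^{-1}b^{-1}hb$ lies in $K\cap H(A)$. This group is normalized by $b$, and it is torsion because it lies in $K\cap H(P')$. By Corollary~\ref{cor:small}, the element $h$ and the conjugates of $d$ by powers of $b$ generate a finitely generated subgroup of $H(A)$, which is normalized by $b$. Being finitely generated, it lies in $H(P^{b^j})$ for some $j$, and hence in $H(P)$. Thus $H(P)\supseteq H(A)\cap G_0$.

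Apply this to $P^{g^{-1}}$, conjugate by $g\in G_0$, and let $g$ tend to $e$. We see that $H(P)$ contains $H(Ae)\cap G_0$ for some $A\in\cA(a)$ that is contained in a member of $Z$. So $H(P)$ contains one of the groups $N_S=H(S)\cap G_0$, $S\in\cS\cap Z$.

These finitely many groups are permuted transitively by $e\,\overline{G_0}\,e$, so there are no proper inclusions among them. For $g\in G_0$ we have $N_S^g\supseteq N_{S'}$ and $N_{S'}^{g^{-1}}\supseteq N_{S''}$ for some $S',S''$. It follows that $N_S^g=N_{S'}$. Hence the $N_S$ are normalized by some $G_1\leq G_0$ that is normal and of finite index in $G$. Since $e\,\overline{G_1}\,e$ is transitive on $\cS\cap Z$, they are all equal. Their common value is normal in $G_0$, and Step 2 follows.

\smallskip
In particular, for each $P\in Z$ the group $N$ has finite index in $H(P)$. By Lemma~\ref{lem:chords}, the admissible chords define a locally finite graph on $N\backslash G$.

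\smallskip
\textit{Step 3. Some $P\in Z$ covers every nonempty path from $1$ to an element of $N$.}

By compactness it suffices to cover finitely many such paths $z_1,\ldots,z_m$. We may assume that $m$ is even and $z_{2j}=\bar z_{2j-1}$. Let $F$ be the set of their vertices, and fix $P\in Z$. As $K$ has infinite image in $Q$, there are words $w_1,\ldots,w_{60m}$ with values $g_l\in K$ such that no admissible chord joins $Ng_lF$ to $Ng_{l'}F$ for $l\neq l'$. For large $p$ consider the tour
\[
u=\prod_{j=1}^m\prod_{l=1}^{60m}w_lz_j^{\,p}\bar w_l .
\]
The groups $K$ and $N$ commute modulo $K\cap N$, so the value of $u$ lies in the torsion group $K\cap N$. Thus a power of $u$ is a closed path, and there are arbitrarily long admissible runs on $u^\infty$. The vertices of the blocks with number $l$ lie in $Ng_lF$. By Lemma~\ref{lem:ears}, for some $l$ there are admissible ears for all $j$ in blocks with number $l$. Translating them by elements of $N$, we see that $P^{g_l}$ covers $z_1,\ldots,z_m$.

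\smallskip
\textit{Step 4. The group $Q$ has no one-ended subgroups.}

Fix $P$ as in Step 3 and suppose that $\Gamma\leq Q$ is one-ended. If $\Gamma$ has an element of infinite order, add it to a finite generating set and let $\ell:\bZ\to\Gamma$ be the sequence of its powers. Otherwise let $\ell$ be a bi-infinite geodesic with $\ell(0)=1$. Represent the generators by nonempty words, so that paths in $\Gamma$ become paths in $G$. A vertex of such a path has the form $xf$, where $x\in G_0$, $Nx\in\Gamma$, and $f$ is the value of a proper prefix of a chosen word. We say that it lies over $Nx$.

We claim that $|j-j'|$ is bounded for admissible chords with ends over $\ell(j)$ and $\ell(j')$. Let $(x_1f,\alpha,y_1f')$ and $(x_2f,\alpha,y_2f')$ be two chords of this kind. Then $x_1x_2^{-1}y_2y_1^{-1}$ and $x_2x_1^{-1}y_1y_2^{-1}$ belong to $P\cap G_0$. Their images in $Q$ are mutually inverse in the first case, and have finite order in the second. So they are units, and by Step 2 they lie in $N$. Hence $x_1^{-1}y_1=x_2^{-1}y_2$ in $Q$. Thus $\ell(j)^{-1}\ell(j')$ takes finitely many values, which proves the claim.

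Fix a large $n$. The admissible chords with one end over $\ell([-n,n])$ have the other end over a finite set $\Phi\subset\Gamma$. Since $\Gamma$ is one-ended, for large $L$ there is a path from $\ell(L)$ to $\ell(-L)$ that avoids $\Phi$. Together with $\ell([-L,L])$ it forms a closed path in $\Gamma$ based at $1$, and so a word $z$ with value in $N$. As $P$ covers $z^2$, there is an admissible run that contains a full pass along $\ell([-L,L])$ and meets at most five such passes.

Consider the part of the full pass from $\ell(-n)$ to $\ell(n)$. Its letters can be matched only with letters of these passes. All the passes go in the same direction. So, as for the ascents in the proof of Proposition~\ref{prop:axis}, the number of its letters matched outside it is bounded independently of $n$. By (P2) it contains an arc whose length tends to infinity with $n$. This contradicts the claim.
\end{proof}

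For the remaining statements we keep the notation $N_i$, $K_i$ and use the following known results. A finitely generated group is accessible if it is finitely presented \cite{Dun} or if its finite subgroups have bounded order \cite{Linnell}. An accessible group without one-ended subgroups is the fundamental group of a finite graph of finite groups, and so it is virtually free. An infinite normal subgroup of an acylindrically hyperbolic group is acylindrically hyperbolic, and such a group is neither torsion, nor abelian, nor a direct product of two infinite groups, even modulo a finite normal subgroup \cite{Osin}. Hence, if two normal subgroups of an acylindrically hyperbolic group have torsion intersection, one of them is finite; and an infinite normal subgroup has finite centralizer. This applies to finitely generated groups with infinitely many ends, which are acylindrically hyperbolic by Stallings' theorem.

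\begin{proof}[Proof of Theorem~\ref{thm:linear}]
One implication is in \cite{Brough}. Let $G$ be poly-context-free. By Selberg's lemma in the linear case, we may assume that $G$ is torsion-free. Then $G_0$ embeds in $Q_1\times\ldots\times Q_r$, and it suffices to show that each $Q_i$ is virtually free. This is clear if $Q_i$ has two ends, so let it have infinitely many.

Since $K_i\cap N_i=1$, the centralizer $C$ of $K_i$ in $G_0$ contains $N_i$. The quotient $C/N_i$ centralizes an infinite normal subgroup of $Q_i$, so it is finite. If $G$ has unique roots, then $G_0/C$ is torsion-free: if $g^n$ commutes with $h$, then $(h^{-1}gh)^n=g^n$, and $g$ commutes with $h$. If $G$ is linear, then $G_0/C$ acts faithfully by conjugation on the linear span of $K_i$, and it is virtually torsion-free by Selberg's lemma. In both cases the finite subgroups of $Q_i$ have bounded order. Hence $Q_i$ is virtually free.
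\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $G$ is not torsion, then $r\geq1$, and $Q_1$ is infinite and not one-ended. This gives the first item. If $G$ is acylindrically hyperbolic, so is $G_0$. Then the torsion kernel is finite, and $r=1$ because the $K_i$ are infinite and have pairwise torsion intersections. This gives the second item.

Let $G$ be finitely presented and let $Q_i$ have infinitely many ends. Split $Q_i$ over a finite subgroup and approximate the vertex groups by finitely presented groups. This exhibits $Q_i$ as a direct limit of finitely presented groups with infinitely many ends and surjective connecting maps. The map $G_0\to Q_i$ factors through a surjection onto one of them, say $\tilde Q$. The images of $K_i$ and $N_i$ in $\tilde Q$ have torsion intersection, and the first is infinite. So the second, which is the kernel of $\tilde Q\to Q_i$, is finite. Thus $Q_i$ is finitely presented, and hence virtually free.
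\end{proof}

By a theorem of Dunwoody \cite[Theorem~3.5]{Folding}, an inaccessible finitely generated group contains an infinite locally finite subgroup. So a virtually torsion-free counterexample to Brough's conjecture would have a subgroup of finite index with an inaccessible quotient that contains an infinite locally finite subgroup but no one-ended subgroup. We do not know whether such a quotient can occur.

\begin{question}
In Theorem~\ref{thm:main}, can one always arrange that the kernel is finite and the groups $Q_i$ are virtually free?
\end{question}

The following examples show two difficulties that do not arise for a context-free word problem.

\begin{example}
The word problem of $\bZ$ is the intersection of two context-free languages: the words with non-negative value and the words with non-positive value. A replacement in a run for one of them may change the value in one direction only. This is why $\cF$ consists of monoids. It is also why we know only that admissible chords form a locally finite graph, while the argument of \cite{MS} for virtual freeness needs chords of bounded length.
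\end{example}

\begin{example}
The words in the generators of Thompson's group $V$ whose value fixes a given rational point of the Cantor set form a context-free language, see \cite{Jaspars,BDPR}. It contains the word problem and defines a subgroup of infinite index, although $V$ is simple. So a single language need not produce a proper quotient. The normal subgroups $N_i$ appear only after Corollary~\ref{cor:small} and Proposition~\ref{prop:detect} bring in all $k$ languages.
\end{example}

\end{document}
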